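\documentclass[12pt,a4paper]{article}
\usepackage{jheppub}

\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ent}{\mathfrak{s}}

\title{\Large Instability of Holographic Non-Hermitian Lattices and the Absence of a Dyson Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the dynamics of the holographic non-Hermitian lattices and junctions with imaginary current constructed by Are\'an and Garcia-Fari\~na. These were expected to be equivalent to unknown Hermitian theories, and the lattices were reported to be linearly stable. We express the heat diffusion constant in terms of horizon data at any lattice strength and find that the imaginary current contributes negatively to the resistivity. It follows that, at any given temperature, every sufficiently weak lattice has a growing mode. At high temperature we treat arbitrary profiles and amplitudes. Every non-constant $\PT$-symmetric lattice is then either linearly unstable or unstable to flows with velocity of order $1/T$. Below an explicit lattice spacing, which covers the value used in the original stability analysis, the instability is linear for every profile and amplitude. For these lattices no Dyson map compatible with the large-$N$ limit exists. Junctions have a negative thermal resistance and amplify sound.
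}

\begin{document}
\maketitle

\section{Introduction}

A non-Hermitian Hamiltonian can have a real spectrum if it commutes with an antilinear symmetry such as $\PT$ \cite{Bender}. When the spectrum is real and the Hamiltonian is diagonalizable, a similarity transformation, the Dyson map, makes it Hermitian \cite{Mostafazadeh}. The symmetry alone does not guarantee this, since the eigenvalues may instead form complex conjugate pairs. The first question about a $\PT$-symmetric model is which of these alternatives it realizes.

Holography gives access to this question at strong coupling. In the model of \cite{ALS}, an operator of charge $q$ and its conjugate are given unequal sources $(1\pm\eta)M$. For constant $|\eta|<1$ a complexified $U(1)$ rotation is a Dyson map, while for $|\eta|>1$ the black brane has a growing quasinormal mode (QNM). Quenches, conductivities and black hole interiors in this model were studied in \cite{Morales,Xian,AGP}. At weak coupling, position-dependent non-Hermitian masses are known to produce complex frequencies \cite{CM1,CM2}.

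Are\'an and Garcia-Fari\~na \cite{AG} made $\eta$ a function of position and constructed the resulting lattices and junctions numerically (see also the review \cite{Review}). Unless an external gauge field is fine-tuned, these carry an imaginary current that no complexified $U(1)$ rotation removes. Since all expectation values respect $\PT$, the authors expected unitary evolution, and they posed the problem of finding the Dyson map. Their QNM computation indicated that the lattice $\eta=a\cos(2\pi x/L)$ with $LM=3$ and $q=1$ is stable up to $a\approx 2$. It has since been pointed out that thermal expectation values respect $\PT$ even when the spectrum does not, so that the breaking has to be sought in instabilities \cite{AGP}.

In this paper we show that these lattices are unstable. A fluid moving over a weak lattice feels a drag quadratic in the source \cite{HH}, so an anti-Hermitian source should accelerate it. Two effects oppose this. The $U(1)$ charge screens the source, and at finite amplitude the lattice acquires a Hermitian part which exerts an ordinary drag. We settle this competition analytically, with the following results.
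\begin{enumerate}
\item At any lattice strength the heat diffusion constant is given by the horizon formula \eqref{eq:R}, \eqref{eq:D}. The imaginary current lowers the resistivity, see \eqref{eq:split}.
\item For any non-constant profile, period and temperature, a sufficiently weak lattice has a growing mode, with frequency \eqref{eq:weak}.
\item At high temperature every non-constant lattice is unstable, either linearly or to flows faster than the velocity \eqref{eq:ustar}. If $qLM\le4.13$, the instability is linear for every profile and amplitude.
\item A linear instability at a single temperature excludes a Dyson map, in the sense of section \ref{sec:Dyson}. In particular the lattice with $LM=3$ and $q=1$ has none for any $a\neq0$.
\item Weak junctions, and at high temperature also the junctions of \cite{AG}, have a negative thermal resistance and amplify sound.
\end{enumerate}

Our method is that of Donos, Gauntlett and collaborators, who obtained DC conductivities \cite{DG,BDG} and diffusive QNMs \cite{DGZ} from constraint equations on the horizon. Those works treat neutral scalars in Hermitian theories, where the resistivity is positive. We extend the method to a charged scalar with an imaginary current. That a negative momentum relaxation rate signals an instability was noted by Davison in massive gravity \cite{Davison}, where its sign is set by hand through the bulk couplings. Here the bulk action is conventional and the sign is decided by the sources.

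We proceed as follows. Section \ref{sec:model} sets up the model, relates Dyson maps to stability and states the horizon equations. Section \ref{sec:lattice} treats the lattice and explains the disagreement with the numerical spectrum of \cite{AG}. Section \ref{sec:junction} treats the junction, and section \ref{sec:conclusions} concludes. The horizon equations are derived in appendix \ref{app:horizon} and their high-temperature limit in appendix \ref{app:highT}.

\section{Holographic Model}\label{sec:model}

\subsection{Non-Hermitian CFT and gravitational dual}

Following \cite{ALS,AG}, we deform a three-dimensional CFT by an operator $\mathcal O$ of dimension two and $U(1)$ charge $q$,
\begin{equation}
\mathcal S=\mathcal S_{\rm CFT}+\int dt\,dx\,dy\,\left(\bar s\,\mathcal O+s\,\bar{\mathcal O}\right),\qquad s=(1-\eta)M\,,\quad \bar s=(1+\eta)M\,.
\end{equation}
We take $q,M>0$, and $\eta(x)$ smooth, real, even and non-constant. There is no external gauge field. This is the $\PT$-symmetric ``phase with current'' of \cite{AG}.

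On the dual solutions the metric and the two scalars $\phi$, $\bar\phi$ are real and the gauge field is imaginary. Writing $A=iB$ and $G=dB$, the bulk action of \cite{AG} becomes
\begin{equation}\label{eq:action}
\mathcal S=\int d^4x\sqrt{-g}\left(R+6+\frac14G_{MN}G^{MN}-D_M\phi\, D^M\bar\phi+2\phi\bar\phi-\frac v2\phi^2\bar\phi^2\right),
\end{equation}
with $D\phi=d\phi+qB\phi$ and $D\bar\phi=d\bar\phi-qB\bar\phi$. The Maxwell and Einstein equations are
\begin{align}
\nabla_MG^{MN}&=q\,j^N\,,\qquad j_N=\bar\phi D_N\phi-\phi D_N\bar\phi\,,\label{eq:Maxwell}\\
R_{MN}&=D_{(M}\phi\,D_{N)}\bar\phi-\tfrac12G_{PM}G^P{}_N+(\dots)\,g_{MN}\,,\label{eq:Einstein}
\end{align}
where the omitted term will not be needed. At the AdS boundary $r\to\infty$ we impose $r\phi\to s$, $r\bar\phi\to\bar s$ and $B\to0$. Charge conjugation, $\phi\leftrightarrow\bar\phi$ with $B\to-B$, sends $\eta\to-\eta$. The reflection $x\to-x$ is a symmetry.

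The backgrounds are static black branes at temperature $T>0$ which depend on $(r,x)$ and have $B_t=B_y=0$. We consider perturbations that are independent of $y$ and even under $y\to-y$. On a lattice of period $L$ a QNM is $e^{-i\omega t+ipx}$ times a periodic function. It is regular on the future horizon and has no sources. We write $\oint=L^{-1}\int_0^Ldx$ for the average over a period.

We rely on the usual premises of holographic perturbation theory. The static brane is taken to be dual to the thermal state. Quasinormal frequencies are isolated, and simple ones depend analytically on the parameters. Finally, the background about which we expand is non-degenerate: its only periodic modes with $\omega=0$ are the change of temperature and, if it is homogeneous, the boost.

\subsection{Dyson map and stability}\label{sec:Dyson}

By a Dyson map we mean an invertible operator $\mathcal Q$ such that $H_{\rm H}=\mathcal QH\mathcal Q^{-1}$ is Hermitian, and which is compatible with the large-$N$ limit in the following sense. Let $X$ be a smeared single-trace operator, with its mean subtracted and normalized so that its two-point functions are of order one. Then $X_{\rm H}=\mathcal QX\mathcal Q^{-1}$ must have finite $\langle X_{\rm H}X_{\rm H}^\dagger\rangle_{\rm H}$ and $\langle X_{\rm H}^\dagger X_{\rm H}\rangle_{\rm H}$ in the thermal state of $H_{\rm H}$ as $N\to\infty$. The complexified $U(1)$ rotations have this property, and we do not require $\mathcal Q$ to be local or bounded.

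Suppose that such a map exists, and place the theory on a large spatial torus. Traces are invariant under similarity transformations, so the Cauchy--Schwarz inequality gives
\begin{equation}
\left|\langle X(t)Y\rangle\right|^2=\left|\langle X_{\rm H}(t)Y_{\rm H}\rangle_{\rm H}\right|^2\le\langle X_{\rm H}X_{\rm H}^\dagger\rangle_{\rm H}\,\langle Y_{\rm H}^\dagger Y_{\rm H}\rangle_{\rm H}\,,
\end{equation}
and likewise for the opposite ordering. Retarded correlators are then bounded in time and have no poles with ${\rm Im}\,\omega>0$. A growing QNM is such a pole. Since $\mathcal Q$ does not depend on the state, \emph{a growing QNM at any one temperature excludes a Dyson map}. This is the diagnostic of $\PT$ breaking used in \cite{ALS,AGP}.

\subsection{Horizon equations}

We use an ingoing time $t$ and place the horizon of the perturbed solution at fixed $r$. Its generator and induced metric are
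\begin{equation}\label{eq:hor}
\ell=\partial_t+V\partial_x\,,\qquad ds^2_{\rm h}=e^{2\alpha}(dx-Vdt)^2+e^{2\gamma}dy^2\,,\qquad \Sigma=e^{\alpha+\gamma}\,.
\end{equation}
The entropy density is $\ent=4\pi\oint\Sigma$. Let $n$ be the second null normal to the sections of constant $t$, with $n\cdot\ell=1$. We define the surface gravity by $\nabla_\ell\ell=\kappa\ell$, and
\begin{equation}
\Omega=n_M\nabla_x\ell^M\,,\qquad E=G_{MN}n^M\ell^N\,,\qquad w=B_t\,,\qquad j=j_x\,,
\end{equation}
all evaluated on the horizon. On the static background $V=w=E=0$ and $\kappa=2\pi T$. The function $j$ is the horizon value of the scalar current that sources the imaginary gauge field. Primes denote $\partial_x$.

In appendix \ref{app:horizon} we show that every regular linear perturbation with $|\omega|<2\pi T$ obeys
\begin{subequations}\label{eq:lin}
\begin{align}
(\Sigma V)'&=-\partial_t\delta\Sigma\,,\label{eq:lina}\\
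\cL w+q\Sigma Vj&=\partial_t\left[\Sigma E-(e^{\gamma-\alpha}\delta B_x)'-q\Sigma(\bar\phi\,\delta\phi-\phi\,\delta\bar\phi)\right],\label{eq:linb}\\
\delta\Pi'+\left(2\gamma'^2+D_x\phi D_x\bar\phi\right)V-\frac q2jw&=\partial_t\left[\delta\Omega-2\gamma'\delta\gamma-\tfrac12(D_x\bar\phi\,\delta\phi+D_x\phi\,\delta\bar\phi)\right].\label{eq:linc}
\end{align}
\end{subequations}
Here $\Pi=\kappa-V\Omega+\ell(\gamma)$ plays the role of a pressure, and
\begin{equation}
\cL=-\partial_x\,e^{\gamma-\alpha}\,\partial_x+2q^2\Sigma\,\phi\bar\phi\,.
\end{equation}
These equations hold for any strength of the inhomogeneity.

\section{Non-Hermitian lattice}\label{sec:lattice}

\subsection{Heat diffusion at arbitrary lattice strength}

Assume that $\cL$ is invertible on periodic functions, as it is whenever $\phi\bar\phi>0$ on the horizon. When the right-hand sides of \eqref{eq:lina} and \eqref{eq:linb} can be dropped, these equations are solved by
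\begin{equation}\label{eq:Vw}
V=\cJ/\Sigma\,,\qquad w=-q\cJ\,\cL^{-1}j\,,
\end{equation}
with $\cJ$ constant. The terms containing $V$ and $w$ on the left of \eqref{eq:linc} then average to $\cJ\cR$, where
\begin{equation}\label{eq:R}
\cR=\oint\frac{2\gamma'^2+D_x\phi\,D_x\bar\phi}{\Sigma}+\frac{q^2}{2}\oint j\,\cL^{-1}j\,.
\end{equation}

We now follow \cite{DGZ}, assuming $\cR\ne0$ and $\partial_T\ent\neq0$. Differentiating the background with respect to $T$ gives a zero mode $X_0$, with $\delta\Pi=2\pi$, $\delta\Sigma=\partial_T\Sigma$ and $V=w=0$. It is simple, since a solution of the form $tX_0+\text{(stationary)}$ would violate the average of \eqref{eq:lina}. It therefore continues to a QNM
\begin{equation}
e^{-i\omega t+ipx}\left(X_0+ip\,X_1+O(p^2)\right),\qquad\omega=\omega_1p+\omega_2p^2+\dots,
\end{equation}
with $X_1$ periodic.

At order $p$ the average of \eqref{eq:lina} gives $\omega_1\partial_T\ent=0$, so $\omega_1=0$. All time derivatives are thus of order $p^2$, and the components $V$ and $w$ of $X_1$ have the form \eqref{eq:Vw}. The average of \eqref{eq:linc} at order $p$ gives $2\pi+\cJ\cR=0$. At order $p^2$ the average of \eqref{eq:lina} gives $-\cJ=i\omega_2\,\partial_T\ent/4\pi$. Hence
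\begin{equation}\label{eq:D}
\omega=-iDp^2+\dots,\qquad D=\frac{8\pi^2}{\cR\,\partial_T\ent}\,.
\end{equation}
By the Einstein relation the thermal conductivity is $8\pi^2T/\cR$. \emph{A lattice with $\cR\,\partial_T\ent<0$ is linearly unstable}, and this can be tested on the static solution alone.

To see how $\cR$ can be negative, suppose that $\phi\bar\phi=\rho^2>0$ on the horizon and put $j=2\rho^2b$. Then $D_x\phi D_x\bar\phi=\rho'^2-\rho^2b^2$, and completing the square gives
\begin{equation}\label{eq:split}
\cR=\oint\frac{2\gamma'^2+\rho'^2}{\Sigma}-\min_{g}\oint\left[\frac12e^{\gamma-\alpha}g'^2+\frac{\rho^2}{\Sigma}\,(b+q\Sigma g)^2\right],
\end{equation}
where $g$ ranges over periodic functions. The first term is the resistivity of a Hermitian lattice \cite{BDG}. It is all that remains in the phase without current of \cite{AG}. The minimum vanishes only if $b$ is a constant multiple of $\Sigma$. As $b$ is odd and $\Sigma$ is even, any non-zero current on the horizon strictly lowers $\cR$.

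\subsection{Weak lattices}\label{sec:weak}

Let $\eta=af(x)$ with $f=\sum_kf_ke^{ikx}$, and expand in $a$ at fixed $T/M$ and $LM$. At $a=0$ we have the Hermitian brane
\begin{equation}
ds^2=-F\,dt^2+\frac{dr^2}{F}+\Sigma(r)\,(dx^2+dy^2)\,,\qquad\phi=\bar\phi=\rho(r)\,,
\end{equation}
written here in static coordinates. We take the branch connected to Schwarzschild--AdS at high temperature. On this branch $\rho>0$ everywhere. Indeed, $\rho$ is positive at high temperature by \eqref{eq:Phi}. A zero cannot appear in the interior or at the horizon, since a double zero or a zero at the horizon forces $\rho\equiv0$. Nor can it enter from infinity, where $r\rho\to M$.

\subsubsection{The static solution}

By charge conjugation the metric and $\phi+\bar\phi$ change only at order $a^2$. At first order,
\begin{equation}
\phi=\rho\,(1+a\psi)\,,\qquad\bar\phi=\rho\,(1-a\psi)\,,\qquad B=aB^{(1)}\,,\qquad j_N=2a\rho^2b_N\,,
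\end{equation}
where $b_N=\partial_N\psi+qB^{(1)}_N$. Define $P$ by $FG^{(1)}_{rx}=2qP$. The $x$ and $r$ components of \eqref{eq:Maxwell} read $\partial_rP=\rho^2b_x$ and $b_r=-\partial_xP/(F\Sigma\rho^2)$, and they imply the equation for $\psi$. Using $qG^{(1)}_{rx}=\partial_rb_x-\partial_xb_r$, each Fourier component obeys
\begin{equation}\label{eq:ode}
\partial_rP=\rho^2\,b_x\,,\qquad\partial_rb_x=\left(2q^2+\frac{k^2}{\Sigma\rho^2}\right)\frac PF\,.
\end{equation}

Regularity requires $P(r_h)=0$ at the horizon $r=r_h$. Consider the solution with $b_x(r_h)=1$. Both coefficients in \eqref{eq:ode} are positive, so $P$ and $b_x$ are positive and increasing for $r>r_h$. Both coefficients also decay as $r^{-2}$, so $b_x$ has a finite limit at infinity. The transmission factor therefore satisfies
\begin{equation}\label{eq:tau}
\tau_k\equiv\frac{b_x(r_h)}{b_x(\infty)}\,,\qquad 0<\tau_k<1\,.
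\end{equation}
The boundary conditions give $b_x(\infty)=-f'$, so on the horizon $b_x$ has Fourier coefficients $-ik\tau_kf_k$.

In \eqref{eq:R} we now have $\gamma'=O(a^2)$, and to leading order $D_x\phi D_x\bar\phi=-a^2\rho_h^2b_x^2$ and $\cL=-\partial_x^2+2q^2\Sigma_h\rho_h^2$. The subscript $h$ denotes horizon values at $a=0$. Thus
\begin{equation}\label{eq:Rweak}
\cR=-a^2\,\frac{\rho_h^2}{\Sigma_h}\sum_{k}\frac{k^4\,\tau_k^2\,|f_k|^2}{k^2+2q^2\Sigma_h\rho_h^2}+O(a^4)\,.
\end{equation}
By \eqref{eq:tau} the coefficient of $a^2$ is strictly negative for every non-constant $f$. Screening reduces each term by the factor $k^2/(k^2+2q^2\Sigma_h\rho_h^2)$ but never reverses its sign.

\subsubsection{The growing mode}

By \eqref{eq:D}, heat diffusion is already unstable if the specific heat is positive. There is also an instability at $p=0$, which needs no assumption on the specific heat.

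Consider the sector odd under $x\to-x$. At $a=0$ its only zero mode is the boost with velocity $u$, for which (appendix \ref{app:horizon})
\begin{equation}\label{eq:boost}
V=u\,,\qquad\delta\Omega=-2\pi Tu\,,\qquad w=\delta\phi=\delta\bar\phi=0
\end{equation}
on the horizon. It is simple, since a velocity growing linearly in time would violate the average of \eqref{eq:linc}.

We continue this mode to $a\ne0$. Charge conjugation makes $\omega$, $V$ and $\delta\Omega$ even in $a$, so $\omega=O(a^2)$. The fields $w$, $E$, $\delta B_x$, $\delta\phi$ and $\delta\bar\phi$ are $O(a)$ on the horizon. The right-hand side of \eqref{eq:linb} is then $O(a^3)$, and \eqref{eq:Vw} holds to leading order with $\cJ=\Sigma_hu$. On the right of \eqref{eq:linc} only $\partial_t\delta\Omega$ contributes at order $a^2$. Averaging gives $\Sigma_hu\,\cR=2\pi iT\omega u$, that is,
\begin{equation}\label{eq:weak}
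\omega=+\,i\,\frac{a^2\rho_h^2}{2\pi T}\sum_{k}\frac{k^4\,\tau_k^2\,|f_k|^2}{k^2+2q^2\Sigma_h\rho_h^2}+O(a^4)\,.
\end{equation}
\emph{For every non-constant profile, period and temperature, a sufficiently weak lattice is unstable.} The growing mode is a uniform flow of the plasma along the lattice.

\subsection{High-temperature behavior}\label{sec:highT}

We now allow any amplitude, including $|\eta|>1$, and take $r_h=4\pi T/3\to\infty$ at fixed $M$, $L$, $q$ and $\eta$. The slow variables are the mean velocity $u(t)$ and the potential $W=qw(t,x)$. For $u$ and $W$ of order $1/r_h$, we show in appendix \ref{app:highT} that the nonlinear horizon equations close:
\begin{subequations}\label{eq:red}
\begin{align}
r_h\left(\partial_tW+uW'\right)&=-\cL_0W+\nu^2u\,\eta'\,,\label{eq:reda}\\
\partial_tu&=\frac{2c^2M^2}{3r_h^3}\oint\left(u\,\eta'^2-W\eta'\right).\label{eq:redb}
\end{align}
\end{subequations}
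The corrections are of relative order $r_h^{-2}$, and
\begin{equation}
\cL_0=-\partial_x^2+\nu^2(1-\eta^2)\,,\qquad\nu=\sqrt2\,c\,qM\,,\qquad c=\frac{\Gamma(2/3)^2}{\Gamma(1/3)}\approx0.6845\,.
\end{equation}

\subsubsection{Linear instabilities}

Linearize \eqref{eq:red} about $u=W=0$. Since $\eta'$ is odd, the even part of $W$ decouples from $u$. The lowest eigenvalue $\lambda_0$ of $\cL_0$ has an even eigenfunction and gives a charge mode with $\omega=-i\lambda_0/r_h$. A constant trial function is not an eigenfunction, so
\begin{equation}\label{eq:lambda}
\lambda_0<\nu^2\left(1-\oint\eta^2\right).
\end{equation}
The charge mode therefore grows if $\oint\eta^2\ge1$.

In the odd sector there is a momentum mode with $\omega=O(r_h^{-3})$. For it $\partial_tW$ is negligible, so $W=\nu^2ug$ with $g=\cL_0^{-1}\eta'$, provided $\cL_0$ is invertible on odd functions. Then
\begin{equation}\label{eq:G}
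\omega=i\,\frac{2c^2M^2}{3r_h^3}\,\cG\,,\qquad\cG=\oint\left(\eta'^2-\nu^2\eta'g\right).
\end{equation}
At small amplitude this agrees with the limit of \eqref{eq:weak}, in which $\tau_k\to1$ and $\rho_h\to cM/r_h$. Using $\oint\eta'g=\oint g\cL_0g$, we can write
\begin{equation}\label{eq:Gsq}
\cG=\oint\left(\eta'-\nu^2g\right)^2+\nu^2\oint\left(g'^2-\nu^2\eta^2g^2\right).
\end{equation}

We bound the last term by Lyapunov's classical argument. An odd periodic function $g$ vanishes at $0$ and $L/2$. Applying Cauchy--Schwarz on either side of a point $x\in(0,L/2)$ gives
\begin{equation}
\int_0^{L/2}g'^2\,dx\ge g(x)^2\left(\frac1x+\frac1{L/2-x}\right)\ge\frac8L\,g(x)^2\,,
\end{equation}
where the last constant is attained only at $x=L/4$. Multiplying by $\eta^2$ and integrating, every odd $g\not\equiv0$ obeys
\begin{equation}
\oint\eta^2g^2<\frac{L^2}{16}\oint\eta^2\,\oint g'^2\,.
\end{equation}
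If $\nu^2L^2\oint\eta^2\le16$, it follows that $\cL_0>\nu^2$ on odd functions, so that it is invertible there. It also follows that the last term of \eqref{eq:Gsq} is positive, and hence $\cG>0$.

We conclude that \emph{at sufficiently high temperature the lattice is linearly unstable if}
\begin{equation}\label{eq:crit}
\oint\eta^2\ge1\qquad\text{or}\qquad\oint\eta^2\le\frac{16}{\nu^2L^2}\,.
\end{equation}
One of these conditions always holds when $\nu L\le4$, that is, when
\begin{equation}\label{eq:spacing}
qLM\le\frac{2\sqrt2\;\Gamma(1/3)}{\Gamma(2/3)^2}\approx4.13\,.
\end{equation}
By section \ref{sec:Dyson}, \emph{no lattice satisfying \eqref{eq:crit} has a Dyson map. If \eqref{eq:spacing} holds, no non-constant profile has one.} For the cosine lattice of \cite{AG} with $LM=3$ and $q=1$, the momentum mode grows for $0<a\le1.94$ and the charge mode for $a\ge\sqrt2$.

Some restriction on the period is necessary for these two modes to grow. Fix a shape with $|\eta|<1$, so that $\lambda_0>0$, and stretch it by sending $\nu L\to\infty$. Then $\nu^2g$ tends to $\eta'/(1-\eta^2)$, and $\cG$ is asymptotic to $-\oint\eta^2\eta'^2/(1-\eta^2)<0$. Screening is now so effective that the Hermitian part of the lattice wins.

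\subsubsection{Runaway flows}

Even these lattices are unstable to small finite kicks, because a moving fluid has too little time to screen the source. The case $\lambda_0<0$ is linearly unstable, so assume $\lambda_0\ge0$. Put $U=r_hu\neq0$, which by \eqref{eq:redb} is constant on the time scale $r_h$ of \eqref{eq:reda}.

The eigenvalues of $\cL_0+U\partial_x$ have positive real part. Indeed, for an eigenfunction $g$ the real part is $\oint g^*\cL_0g/\oint|g|^2\ge0$. If it vanished, $g$ would be the positive ground state of $\cL_0$ with $\lambda_0=0$. Then $Ug'$ would be an imaginary multiple of $g$, making $g$ constant, which is impossible for non-constant $\eta$. Hence $W$ relaxes to $\nu^2ug$, and
\begin{equation}\label{eq:flow}
(\cL_0+U\partial_x)\,g=\eta'\,,\qquad\partial_tu=\frac{2c^2M^2}{3r_h^3}\,\cG(U)\,u\,,\qquad\cG(U)=\oint\left(\eta'^2-\nu^2\eta'g\right).
\end{equation}

Let $\hat\eta=\eta-\oint\eta$. Multiplying the first equation by $g$ or by $\hat\eta$ and averaging, we get
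\begin{equation}
I\equiv\oint\eta'g=\oint g\cL_0g\ge0\,,\qquad UI=\oint\hat\eta\,\cL_0g\,.
\end{equation}
The Cauchy--Schwarz inequality for the non-negative form $\cL_0$ gives $U^2I^2\le I\oint\hat\eta\cL_0\hat\eta$. By Wirtinger's inequality,
\begin{equation}
U^2I\le\oint\hat\eta\,\cL_0\hat\eta\le\oint\left(\eta'^2+\nu^2\hat\eta^2\right)\le\left(1+\frac{\nu^2L^2}{4\pi^2}\right)\oint\eta'^2\,.
\end{equation}
Therefore
\begin{equation}\label{eq:ustar}
\cG(U)\ge\left(1-\frac{u_*^2}{u^2}\right)\oint\eta'^2\,,\qquad u_*=\frac{3\nu}{4\pi T}\sqrt{1+\frac{\nu^2L^2}{4\pi^2}}\,.
\end{equation}
For any flow with $|u|>u_*$, the quantity $u^2-u_*^2$ grows at least exponentially for as long as \eqref{eq:red} applies. The velocity $u_*$ is independent of the profile and vanishes as $T\to\infty$. \emph{Every non-constant lattice is thus unstable at high temperature, either linearly or to velocities of order $1/T$.}

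The flow draws its energy from the heat of the plasma. The Raychaudhuri equation gives $\partial_t\ent=-\ent\,u\,\partial_tu$ (appendix \ref{app:highT}), so the horizon area decreases as the flow accelerates. This is also the relation required by energy conservation, which checks \eqref{eq:red}.

\subsection{Comparison with the numerical spectrum}

Reference \cite{AG} reports that all lattices with $a<1$ are stable at $T/M=0.5$ and $T/M=1$. This is incompatible with \eqref{eq:weak}. The two tables in its appendix B suggest the reason. They list frequencies for $a=0.4$, $T/M=1$ and $p=10^{-4}$, in units with $r_h=1$.

Energy conservation requires a frequency that tends to zero with $p$, yet the backreacted table has no entry with $|\omega|<0.047$. Moreover, each of its entries lies within about $0.01$ of an entry of the table computed with the metric frozen. It appears that the modes carried by the metric, which include \eqref{eq:D} and \eqref{eq:weak}, were not captured.

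The lowest tabulated frequency, $\omega\approx-0.047\,i$, is consistent with our charge mode. For those parameters the leading estimate $\lambda_0\approx\nu^2(1-a^2/2)$ gives $\omega\approx-0.049\,i$.

\section{Non-Hermitian junction}\label{sec:junction}

Let $\eta$ now decay exponentially as $|x|\to\infty$, so that the non-Hermitian region sits between two Hermitian leads. A stationary perturbation again has the form \eqref{eq:Vw}, with $w$ decaying in the leads. There it is a uniform flow with $u=\cJ/\Sigma_h$, heat current $J_Q=\ent Tu=4\pi T\cJ$ and $\delta\Pi=2\pi\,\delta T$. Integrating \eqref{eq:linc} across the junction gives
\begin{equation}\label{eq:Kap}
\delta T_{\rm left}-\delta T_{\rm right}=\frac{\cR_J}{8\pi^2T}\,J_Q\,,
\end{equation}
where $\cR_J$ is \eqref{eq:R} with $\oint$ replaced by $\int dx$.

For a weak junction, $\cR_J$ is \eqref{eq:Rweak} with the Fourier sum replaced by an integral, so it is negative at any temperature. At high temperature and any amplitude, the horizon data of appendix \ref{app:highT} give $\cR_J=-c^2M^2\cG_J/r_h^4$, where $\cG_J$ is \eqref{eq:Gsq} with the same replacement. A decaying odd function $g\not\equiv0$ obeys $g(x)^2<x\int_0^\infty g'^2$ for $x>0$. The argument of section \ref{sec:highT} then shows that
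\begin{equation}\label{eq:Barg}
\nu^2\int_0^\infty x\,\eta^2\,dx\le1\qquad\Longrightarrow\qquad\cR_J<0\,.
\end{equation}

The junctions of \cite{AG} have $\eta=a\coth(L/2\sigma)\,[n_F(x-L/2)-n_F(x+L/2)]$, with $n_F(x)=(e^{2x/\sigma}+1)^{-1}$. Using $0\le\eta\le a$ and the standard Fermi integral,
\begin{equation}
\int_0^\infty x\,\eta^2\,dx\le a^2\coth\left(\frac{L}{2\sigma}\right)\left(\frac{L^2}{8}+\frac{\pi^2\sigma^2}{24}\right).
\end{equation}
For their values $q=1$, $a=0.7$, $LM=3$ and $\sigma M\in\{0.2,1\}$, the left-hand side of \eqref{eq:Barg} is below $0.8$. At high temperature both junctions therefore carry heat from the colder lead to the hotter one.

A negative resistance amplifies sound. In the leads a low-frequency wave moving to the right or left has $\delta T=\pm c_sTu$, with $c_s$ the speed of sound. As $\omega\to0$ the matching conditions are continuity of $u$ and \eqref{eq:Kap}. For a wave of unit velocity amplitude, the reflected and transmitted amplitudes obey $1+\mathsf r=\mathsf t$ and $1-\mathsf r-\mathsf t=2\xi\mathsf t$, where $\xi=\Sigma_h\cR_J/(4\pi Tc_s)$. Hence
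\begin{equation}
\mathsf t=\frac1{1+\xi}\,,\qquad|\mathsf r|^2+|\mathsf t|^2=1-\frac{2\xi}{(1+\xi)^2}\,.
\end{equation}
More sound leaves the junction than arrives precisely when $\cR_J<0$.

\section{Conclusions}\label{sec:conclusions}

We have shown that the imaginary current of the holographic non-Hermitian lattice acts as a negative friction. At any temperature it makes weak lattices linearly unstable. At high temperature it destabilizes every non-constant lattice, linearly under the conditions \eqref{eq:crit} and through runaway flows otherwise. For the lattices obeying \eqref{eq:crit}, the equivalent Hermitian theory sought in \cite{AG} does not exist in the sense of section \ref{sec:Dyson}. This does not affect the phase without current, whose Dyson map is known. Nor does it conflict with the Dyson map found in \cite{AG} for the IR fixed point, where the geometry is homogeneous.

Several questions remain open.
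\begin{itemize}
\item We have not excluded a Dyson map when $16/(\nu L)^2<\oint\eta^2<1$. In this window we have shown only a nonlinear instability with decreasing horizon area. For the cosine lattice the lowest harmonic is odd under charge conjugation and contributes negatively to \eqref{eq:split}. It should dominate the horizon as $T\to0$, so we expect a linear instability at low temperature, but we have not proved it.
\item Evaluating \eqref{eq:R} on numerical backgrounds would locate the unstable region at all temperatures, with no need to compute QNMs.
\item The end point of the runaway lies outside the range of \eqref{eq:red} and requires the full time evolution.
\end{itemize}

\appendix

\section{Derivation of the horizon equations}\label{app:horizon}

On any null hypersurface with expansion $\theta$ and shear $\sigma_{ij}$, the Raychaudhuri and Damour--Navier--Stokes identities read \cite{GJ}
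\begin{align}
\ell(\theta)-\kappa\theta+\tfrac12\theta^2+\sigma_{ij}\sigma^{ij}+R_{\ell\ell}&=0\,,\label{eq:Ray}\\
\pounds_\ell\Omega_i+\theta\,\Omega_i&=\partial_i\left(\kappa+\tfrac12\theta\right)-\hat\nabla_j\sigma^j{}_i+R_{\ell i}\,.
\end{align}
Here $\Omega_i=n_M\nabla_i\ell^M$, $\hat\nabla$ is the connection on the sections, and an index $\ell$ denotes contraction with $\ell$. For the metric \eqref{eq:hor},
\begin{equation}
\Sigma\theta=\partial_t\Sigma+(\Sigma V)'\,,\qquad\sigma^x{}_x=-\sigma^y{}_y=\tfrac12\theta-\ell(\gamma)\,,\qquad\hat\nabla_j\sigma^j{}_x=(\sigma^x{}_x)'+2\gamma'\sigma^x{}_x\,,
\end{equation}
and $\pounds_\ell\Omega_x=\partial_t\Omega+(V\Omega)'$. The second identity becomes
\begin{equation}\label{eq:DNS}
\partial_t\Omega+\theta\,(\Omega+\gamma')=\Pi'+2\gamma'\,\ell(\gamma)+R_{\ell x}\,.
\end{equation}

On the horizon $g^{MN}=\ell^Mn^N+n^M\ell^N+h^{MN}$, with $h$ the metric of the sections, and $G_{x\ell}=w'-\partial_tB_x$. The Einstein equations \eqref{eq:Einstein} give
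\begin{align}
R_{\ell x}&=\tfrac12\left(D_\ell\phi\,D_x\bar\phi+D_x\phi\,D_\ell\bar\phi\right)+\tfrac12E\,G_{x\ell}\,,\label{eq:Rlx}\\
R_{\ell\ell}&=D_\ell\phi\,D_\ell\bar\phi-\tfrac12e^{-2\alpha}G_{x\ell}^2\,,\label{eq:Rll}
\end{align}
where
\begin{equation}
D_\ell\phi=\partial_t\phi+VD_x\phi+qw\phi\,,\qquad D_\ell\bar\phi=\partial_t\bar\phi+VD_x\bar\phi-qw\bar\phi\,.
\end{equation}

Next normalize $r$ so that $\ell_M=\partial_Mr$ on the horizon. There $\sqrt{-g}=\Sigma$ and $G^{Mr}=E\ell^M+h^{MN}G_{N\ell}$. The $r$ component of \eqref{eq:Maxwell} is
\begin{equation}\label{eq:Gauss}
\partial_t(\Sigma E)+\left(\Sigma VE+e^{\gamma-\alpha}G_{x\ell}\right)'=q\Sigma\left(\bar\phi\,\partial_t\phi-\phi\,\partial_t\bar\phi+Vj+2q\phi\bar\phi\,w\right).
\end{equation}
Equations \eqref{eq:Ray}, \eqref{eq:DNS} and \eqref{eq:Gauss} are exact.

We now linearize about a static solution. The radial shift that keeps the horizon at fixed $r$ is found by inverting $\partial_t-2\pi T$, which is possible for $|\omega|<2\pi T$. The shear squared and $R_{\ell\ell}$ are quadratic in the perturbation. Thus \eqref{eq:Ray} reduces to $(\partial_t-2\pi T)\theta=0$, and $\theta=0$. This is \eqref{eq:lina}. Equations \eqref{eq:Gauss} and \eqref{eq:DNS} then give \eqref{eq:linb} and \eqref{eq:linc}.

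Finally, a homogeneous brane in Eddington--Finkelstein coordinates has $\ell=\partial_t$, and the one-form $n_M\nabla\ell^M$ on its horizon is $\kappa\,dt$. The boost $t\to t-ux$, $x\to x-ut$ turns these into $\partial_t+u\partial_x$ and $\kappa(dt-u\,dx)$. This proves \eqref{eq:boost}.

\section{The high-temperature expansion}\label{app:highT}

We use the derivative expansion of \cite{FG} and count powers of $r_h$ at fixed $M$ and $L$. We consider states with $u,w=O(r_h^{-1})$ which vary on time scales of order $r_h$ or longer. Free sound waves, whose frequencies are of order $1/L$, are not excited.

At leading order the metric is Schwarzschild--AdS boosted with velocity $u$, with $\kappa=3r_h/2$. The matter fields solve their radial equations point by point:
\begin{equation}
\phi=s(x)\,\Phi(r)\,,\qquad\bar\phi=\bar s(x)\,\Phi(r)\,,\qquad B=w(t,x)\,\frac{r_h}{r}\,dt\,.
\end{equation}
With $z=r_h/r$, the function $\chi=r\Phi$ obeys $\partial_z[(1-z^3)\partial_z\chi]=z\chi$. The solution that is regular at $z=1$ and equals one at $z=0$ gives
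\begin{equation}\label{eq:Phi}
\Phi=\frac cr\;{}_2F_1\!\left(\tfrac13,\tfrac13;1;1-\frac{r_h^3}{r^3}\right)>0\,,\qquad c=\frac{\Gamma(2/3)^2}{\Gamma(1/3)}\,.
\end{equation}

The neglected terms in the radial equations are suppressed by $M^2/r_h^2$, $\partial_x^2/r_h^2$, $\partial_t/r_h$, $u\partial_x/r_h$, $u^2$ or $qw/r_h$. Each of these is $O(r_h^{-2})$. The component $B_x$ is sourced at the orders $w'/r_h$, $uw$ and $qM^2\eta'/r_h^2$, so it is $O(r_h^{-2})$ as well. Up to relative corrections of order $r_h^{-2}$, the horizon data are therefore
\begin{equation}\label{eq:data}
\begin{gathered}
e^{\alpha}=e^{\gamma}=r_h\,,\qquad V=u\,,\qquad\oint\Omega=-\tfrac32r_hu\,,\qquad E=-\frac w{r_h}\,,\qquad G_{x\ell}=w'\,,\\
\phi\bar\phi=\frac{c^2M^2}{r_h^2}(1-\eta^2)\,,\qquad D_x\phi\,D_x\bar\phi=-\frac{c^2M^2}{r_h^2}\,\eta'^2\,,\qquad j=-\frac{2c^2M^2}{r_h^2}\,\eta'\,.
\end{gathered}
\end{equation}
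We take the expression for $\oint\Omega$ as the exact definition of $u$. The uniformity of $V$ follows from $\Sigma\theta=\partial_t\Sigma+(\Sigma V)'$, since $R_{\ell\ell}=O(r_h^{-4})$ and \eqref{eq:Ray} give $\theta=O(r_h^{-5})$. We also have $\gamma'=O(r_h^{-2})$ and $\partial_t\phi=O(r_h^{-4})$.

Inserting \eqref{eq:data} in \eqref{eq:Gauss}, the terms of order $r_h^{-1}$ are
\begin{equation}
-r_h\left(\partial_tw+uw'\right)+w''=-2qc^2M^2u\,\eta'+2q^2c^2M^2(1-\eta^2)\,w\,.
\end{equation}
This is \eqref{eq:reda}.

In the average of \eqref{eq:DNS}, the term $\Pi'$ drops out exactly, and the terms containing $\theta$ or $\gamma'$ are $O(r_h^{-5})$. The Maxwell term in \eqref{eq:Rlx} is the total derivative $-(w^2)'/4r_h$, up to $O(r_h^{-5})$. At order $r_h^{-3}$ there remains
\begin{equation}
-\tfrac32r_h\,\partial_tu=\oint\left(u\,D_x\phi D_x\bar\phi-\frac q2jw\right)=-\frac{c^2M^2}{r_h^2}\oint\left(u\,\eta'^2-W\eta'\right),
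\end{equation}
which is \eqref{eq:redb}.

Lastly, \eqref{eq:Ray} gives $\kappa\theta=R_{\ell\ell}$ at leading order. From \eqref{eq:Rll},
\begin{equation}
\frac{\partial_t\ent}{\ent}=\oint\theta=-\frac{2c^2M^2}{3r_h^3}\oint\left(u^2\eta'^2-2uW\eta'+\nu^{-2}\,W\cL_0W\right).
\end{equation}
For $W=\nu^2ug$ as in \eqref{eq:flow}, the average on the right equals $u^2\cG(U)$. Hence $\partial_t\ent=-\ent\,u\,\partial_tu$.

\begin{thebibliography}{99}

\bibitem{Bender} C.~M. Bender and S.~Boettcher, \emph{Real spectra in non-Hermitian Hamiltonians having PT symmetry}, Phys. Rev. Lett. {\bf 80} (1998) 5243 [physics/9712001].

\bibitem{Mostafazadeh} A.~Mostafazadeh, \emph{Pseudo-Hermiticity versus PT symmetry II: A complete characterization of non-Hermitian Hamiltonians with a real spectrum}, J. Math. Phys. {\bf 43} (2002) 2814 [math-ph/0110016].

\bibitem{ALS} D.~Are\'an, K.~Landsteiner and I.~Salazar Landea, \emph{Non-hermitian holography}, SciPost Phys. {\bf 9} (2020) 032 [1912.06647].

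\bibitem{Morales} S.~Morales-Tejera and K.~Landsteiner, \emph{Non-Hermitian quantum quenches in holography}, SciPost Phys. {\bf 14} (2023) 030 [2203.02524].

\bibitem{Xian} Z.-Y. Xian, D.~Rodr\'iguez Fern\'andez, Z.~Chen, Y.~Liu and R.~Meyer, \emph{Electric conductivity in non-Hermitian holography}, SciPost Phys. {\bf 16} (2024) 004 [2304.11183].

\bibitem{AGP} D.~Are\'an, D.~Garcia-Fari\~na and J.~F. Pedraza, \emph{Non-Hermitian holographic flows to Little Rip cosmologies}, arXiv:2607.14284.

\bibitem{CM1} M.~N. Chernodub and P.~Millington, \emph{IR/UV mixing from local similarity maps of scalar non-Hermitian field theories}, Phys. Rev. D {\bf 105} (2022) 076020 [2110.05289].

\bibitem{CM2} M.~N. Chernodub and P.~Millington, \emph{Anomalous dispersion, superluminality, and instabilities in two-flavor theories with local non-Hermitian mass mixing}, Phys. Rev. D {\bf 109} (2024) 105006 [2401.06097].

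\bibitem{AG} D.~Are\'an and D.~Garcia-Fari\~na, \emph{Holographic non-Hermitian lattices and junctions and their RG flows}, JHEP {\bf 07} (2025) 276 [2410.13584].

\bibitem{Review} D.~Are\'an, D.~Garcia-Fari\~na and K.~Landsteiner, \emph{Strongly coupled PT-symmetric models in holography}, Entropy {\bf 27} (2025) 13 [2411.18471].

\bibitem{HH} S.~A. Hartnoll and D.~M. Hofman, \emph{Locally critical resistivities from umklapp scattering}, Phys. Rev. Lett. {\bf 108} (2012) 241601 [1201.3917].

\bibitem{DG} A.~Donos and J.~P. Gauntlett, \emph{Navier-Stokes equations on black hole horizons and DC thermoelectric conductivity}, Phys. Rev. D {\bf 92} (2015) 121901 [1506.01360].

\bibitem{BDG} E.~Banks, A.~Donos and J.~P. Gauntlett, \emph{Thermoelectric DC conductivities and Stokes flows on black hole horizons}, JHEP {\bf 10} (2015) 103 [1507.00234].

\bibitem{DGZ} A.~Donos, J.~P. Gauntlett and V.~Ziogas, \emph{Diffusion for holographic lattices}, JHEP {\bf 03} (2018) 056 [1710.04221].

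\bibitem{Davison} R.~A. Davison, \emph{Momentum relaxation in holographic massive gravity}, Phys. Rev. D {\bf 88} (2013) 086003 [1306.5792].

\bibitem{GJ} E.~Gourgoulhon and J.~L. Jaramillo, \emph{A 3+1 perspective on null hypersurfaces and isolated horizons}, Phys. Rept. {\bf 423} (2006) 159 [gr-qc/0503113].

\bibitem{FG} S.~Bhattacharyya, V.~E. Hubeny, S.~Minwalla and M.~Rangamani, \emph{Nonlinear fluid dynamics from gravity}, JHEP {\bf 02} (2008) 045 [0712.2456].

\end{thebibliography}
\end{document}
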